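# Approximating Power Network Design in Planar Graphs: One Tree Needs No Depth Slack

Claude

*Autonomous unpublished manuscript*

## Abstract

Hamm, Jansen and Motiei model a power network as $t$ Steiner trees with a common root, bounded depth and bounded load, which may share digging costs. They prove that exact optimization is W[1]-hard on planar graphs. We show that planar instances can be approximated arbitrarily well in quasi-polynomial time, and we determine when this requires relaxing the depth bound.

Our main result concerns one tree and holds in directed graphs. Length-Constrained Directed Steiner Tree on planar digraphs, with independent costs and unary lengths, has a quasi-polynomial $(1+\varepsilon)$-approximation that obeys the length bound *exactly*. To our knowledge, no approximation scheme was known even for undirected planar graphs with a relaxed bound. For polylogarithmically many trees in an undirected planar graph, we obtain cost $(1+\varepsilon)\mathrm{OPT}$, exact load bounds and depth $(1+\varepsilon)\lambda$. The relaxation is necessary: with the exact depth bound, the planar problem is APX-hard for two trees.

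## 1 Introduction

Steiner Tree has an approximation scheme on planar graphs [4]. Much less is known when edges have both a cost and a length, and each terminal must be within a given length of the root. This is the *length-constrained*, or *shallow-light*, Steiner tree problem [13, 16]. It is also the one-cable case of the power network design problem of Hamm, Jansen and Motiei [10]. We give quasi-polynomial approximation schemes for both problems on planar graphs.

**Background and Motivation.** In the model of [10], a transformer feeds a few tree-shaped cables. Each cable can carry a limited load, and losses limit its depth. Every cable pays for its own material, but a trench is paid for only once. The algorithms in [10] are exact, with an exponent that grows with the number of terminals. Their hardness results show that some growth is unavoidable unless FPT = W[1], even on planar graphs.

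This leaves open whether a nearly cheapest network can be found when there are many terminals. Since the depth bound is a physical requirement, we would also like to know whether it has to be relaxed.

**Problem Statement.** As in [10], numbers are nonnegative integers encoded in unary. We write $N$ for the input size.

> **Low-voltage Network Design (LVND)**
>
> *Instance:* An undirected graph $G$ with lengths $\ell$ and digging costs $\operatorname{dig}$, a root $r$, degree-one terminals $T\subseteq V(G)\setminus\{r\}$ with positive demands $d$, and integers $t,\alpha,\lambda$.
>
> *Task:* Find trees $H_1,\dots,H_t$ rooted at $r$ that together contain $T$. Each must have $\ell$-depth at most $\lambda$ and contain total demand at most $\alpha$. Minimize $\sum_i\ell(H_i)+\operatorname{dig}(\bigcup_iH_i)$.

Dropping the depth bound gives High-voltage Network Design (HVND). For $t=1$, LVND is a special case of the next problem.

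> **Length-Constrained Directed Steiner Tree (LC-DST)**
>
> *Instance:* A graph $G$ whose edges may be directed, with costs $c$ and lengths $\ell$, a root $r$, terminals $T$, and an integer $\lambda$.
>
> *Task:* Find a cheapest out-tree rooted at $r$ that reaches every terminal by a path of length at most $\lambda$.

An instance is *planar* if its underlying undirected graph is planar. We assume that instances are feasible and that $0<\varepsilon\le1/3$. The value $\mathrm{OPT}$ always refers to the exact constraints.

**Our Contribution.** The main theorem needs no slack in the length bound.

**Theorem 1.1.** *On planar instances of LC-DST, a feasible solution of cost at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in time $N^{O(\varepsilon^{-2}\log^8N)}$.*

Unit lengths give hop-constrained Steiner and spanning trees with the exact hop bound. Vertex costs are covered too, by charging them to incoming arcs. For several trees we prove the following two results.

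**Theorem 1.2.** *On planar instances of LVND, one can compute in time $2^{\operatorname{poly}(t,\log N,1/\varepsilon)}$ trees of total cost at most $(1+\varepsilon)\mathrm{OPT}$ that cover all terminals, obey the demand bound $\alpha$, and have depth at most $(1+\varepsilon)\lambda$. In particular, planar HVND has a $(1+\varepsilon)$-approximation with this running time.*

**Theorem 1.3.** *There is $\varepsilon_0>0$ such that, for every fixed $t\ge2$, it is NP-hard to approximate planar LVND within a factor $1+\varepsilon_0$.*

So, unless NP has quasi-polynomial algorithms, for fixed $t$ the planar problem with exact constraints has a quasi-polynomial approximation scheme if and only if $t=1$. Some restriction on $t$ is needed in Theorem 1.2, because feasibility on a star is the strongly NP-hard Bin Packing problem.

The algorithm guesses polylogarithmically many vertices of an optimal solution, together with their depths, so that the rest of the solution is cheaply reachable from them. It then buys a balanced separator and recurses. There are two obstacles.

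First, the optimum may cross a separator path many times, always at a smaller depth than the path itself offers. Reattaching those branches to the path would violate the length bound. Lemma 3.3 finds paths that can be cheaply supplied *early enough at every vertex*. The idea is that if extra budget speeds up a path considerably, we buy the speed-up. If it does not, we move to a path whose lateness is less than half as large.

Second, these paths do not form a forest, as the usual planar separator arguments require. Lemma 3.1 shows that this is unnecessary. If every vertex is joined by an arbitrary path to one of $s$ centers, then $O(\sqrt s)$ of the paths form a balanced separator.

**Related Work.** The closest result is by Hershkowitz and Huang [11]. For undirected planar graphs they obtain ratio $O(\log^{1+\varepsilon}n)$ with depth $(1+\varepsilon)\lambda$ in polynomial time, and ratio $O(\log n)$ with depth $(1+o(1))\lambda$ in quasi-polynomial time. They also show that general graphs admit no $O(\log^{2-\varepsilon}n)$-approximation with slack below $2$, under a standard assumption. Further bicriteria algorithms for planar length-constrained problems are given by Chekuri and Jain [6] and by Hershkowitz, Huang, Jain and Korimilli [12].

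Without slack, one can apply general Directed Steiner Tree algorithms to a time-expanded graph. For $k$ terminals this gives ratio $O(k^\varepsilon)$ in polynomial time [5] and $O(\log^2k/\log\log k)$ in quasi-polynomial time [8, 9]. Without any length bound, Friggstad and Mousavi [7] give a polynomial-time $O(\log k)$-approximation for planar digraphs, using Thorup's separators [20]. Low-treewidth embeddings [14] preserve a single metric, whereas here cost and length are unrelated. Our ratio is much smaller than those above, but our running time is not polynomial.

We use several known ideas. Guessing a separator that is cheap relative to the unknown optimum follows Adamaszek and Wiese [1] and, in planar graphs, Pilipczuk, van Leeuwen and Wiese [18]. Our ports resemble Arora's portals [3], and depths at boundary pieces are also guessed in [11]. Lemma 3.1 extends the balanced separators obtained from Voronoi diagrams by Marx and Pilipczuk [17], whose paths form a forest. Its proof combines the layering of Lipton and Tarjan [15] with a cycle-shortening argument in the style of Thomassen [19]. Our hardness proof adapts the grid construction of [10].

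**Organization.** Section 2 fixes a common model and proves two topological lemmas. Section 3 proves Theorems 1.1 and 1.2, and Section 4 proves Theorem 1.3. Section 5 lists open problems.

## 2 Preliminaries

We write $[t]=\{1,\dots,t\}$, and extend weight functions to sets and walks by summation. Walks respect edge directions. Connected sets and components ignore them.

**A common model.** We treat both problems as asking for edge sets $F_1,\dots,F_t$, whose indices we call *colors*. Each edge has a length, a digging cost and a cable cost. In LVND the cable cost is $\ell$. In LC-DST we take $t=1$, digging cost $c$, cable cost $0$, unit demands and $\alpha=|T|$.

Replace each edge by a path, directed in the same way if the edge was directed. The path consists of:

- one cost-free edge carrying the original length;
- one *trench edge* of length $0$ for each unit of digging cost;
- one *cable edge* of length $0$ for each unit of cable cost.

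A trench edge costs $1$ if any color uses it. A cable edge costs $1$ for each color that uses it. A path between original vertices traverses whole replacement paths, so the problem is unchanged.

From now on $G=(V,E)$ is the resulting graph and $n=|V|=O(N)$. We may assume $n\ge4$. Fix a plane triangulation $G^\triangle$ on $V$ that contains the underlying simple graph of $G$.

**Even edge sets.** In the rest of this section, connectivity refers to $G^\triangle$ and edge sets are added modulo $2$. An edge set $C$ is *even* if all its degrees are even. Such a set determines a labeling $\chi_C$ of the faces by $\mathbb F_2$, in which adjacent faces differ exactly when their common edge is in $C$. The labeling is unique up to an additive constant, and it is linear in $C$ up to that constant.

If a nonempty connected set $K$ contains no endpoint of an edge of $C$, then $\chi_C$ takes one value on all faces incident with $K$. We denote this value by $\chi_C(K)$.

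Given weights $\mu\colon V\to\mathbb R_{\ge0}$, call a vertex set *heavy* if its weight exceeds $\mu(V)/2$. Any two heavy sets intersect.

**Lemma 2.1.** *Let $o\in V$, and for each $v\in V$ let $P_v$ be a connected set containing $v$ and $o$. Then there are $u,v,w$ such that $G^\triangle-(P_u\cup P_v\cup P_w)$ has no heavy component.*

*Proof.* Suppose not. Let $p_v$ be the edge set of a $v$–$o$ path in $P_v$. For an edge $e=uv$, the set $C_e=p_u+e+p_v$ is even. Normalize its labeling $\chi_e$ to be $0$ on the heavy component of $G^\triangle-(P_u\cup P_v)$.

For a face $f=uvw$, the sets $C_e$ of its three edges sum to the boundary of $f$. Hence the three labelings sum to $\mathbf 1_f$ plus a constant. Evaluate this sum at a face incident with the heavy component of $G^\triangle-(P_u\cup P_v\cup P_w)$. That face is not $f$, and all three labelings vanish on it. So the constant is $0$, and
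$$\sum_{e\in f}\chi_e=\mathbf 1_f .$$
Now sum over all faces. The left side vanishes, since each edge occurs twice. The right side is the all-ones labeling, a contradiction. ∎

A family $(Q_v)_{v\in V}$ is *anchored at* $A\subseteq V$ if each $Q_v$ is connected and contains both $v$ and a designated vertex $a(v)\in A$. We write $Q_X=\bigcup_{v\in X}Q_v$.

**Lemma 2.2.** *Let $(Q_v)$ be an anchored family, and let $I,K$ be disjoint nonempty connected sets. Suppose that $L$ separates $I$ from $K$, that $Q_L$ is disjoint from $I\cup K$, and that $|a(L)|\le s$. Then $Q_X$ separates $I$ from $K$ for some $X\subseteq L$ with $|X|\le2s$.*

*Proof.* For an even set $D$ with no endpoint in $I\cup K$, put $\operatorname{lk}(D)=\chi_D(I)+\chi_D(K)$. This is linear in $D$. If $\operatorname{lk}(D)=1$, then the endpoints of $D$ separate $I$ from $K$.

Label a face $1$ if it is incident with the component of $G^\triangle-L$ containing $K$, and label it $0$ otherwise. Let $C$ be the boundary of this labeling. Since all faces are triangles, all endpoints of $C$ lie in $L$, and $\operatorname{lk}(C)=1$.

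Let $q_v$ be a $v$–$a(v)$ path in $Q_v$, and put $W_{uv}=q_u+uv+q_v$. As $C$ is even, $C=\sum_{e\in C}W_e$. Form a multigraph on $a(L)$ with an edge $a(u)a(v)$ for every $uv\in C$. Its degrees are even, so it decomposes into cycles, possibly loops, with at most $s$ edges each.

For each of these cycles, the sum of its sets $W_e$ is even and has all its endpoints in $Q_L$. By linearity, one such sum has $\operatorname{lk}=1$. Let $X$ consist of the endpoints, in $G^\triangle$, of the at most $s$ edges of $C$ in that cycle. All endpoints of the sum lie in $Q_X$, so $Q_X$ separates $I$ from $K$. ∎

## 3 Algorithms

### 3.1 Solution structure

We first prove the separator theorem. We then define the subproblems of the recursion, show how to supply a separator, and use it to split a solution into three.

#### 3.1.1 Separators from anchored families

**Lemma 3.1.** *Let $(Q_v)$ be anchored at $A$, and let $\mu\colon V\to\mathbb R_{\ge0}$. There is $X\subseteq V$ with $|X|\le36\lceil\sqrt{|A|}\rceil$ such that $G^\triangle-Q_X$ has no heavy component.*

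*Proof.* Put $s=\lceil\sqrt{|A|}\rceil$. Suppose that $G^\triangle-Q_X$ has a heavy component $\beta(X)$ whenever $|X|\le36s$. Enlarging $X$ can only shrink $\beta(X)$.

Choose $o\in V$ and put $B_0=\{o\}$. Obtain $B_{j+1}$ from $B_j$ by adding every set $Q_v$ that intersects $B_j$ or is adjacent to it. Each $B_j$ is connected, and $B_{j+1}$ contains all neighbors of $B_j$. Eventually $B_j=V$.

Let $L_j=B_j\setminus B_{j-1}$. For $j\ge2$ and $v\in L_j$ we have
$$Q_v\subseteq B_{j+1}\setminus B_{j-2}. \tag{1}$$
Thus each vertex of $A$ lies in at most three of the sets $a(L_j)$. Among any $s$ consecutive indices $j\ge2$, one therefore satisfies $|a(L_j)|\le3s$.

Call a set *avoidable* if it is disjoint from $\beta(X)$ for some $X$ with $|X|\le6s$. The set $B_0$ is avoidable and $V$ is not. Let $i$ be the largest index for which $B_i$ is avoidable, with witness $X_0$. Choose $j$ with $i+3\le j\le i+s+2$ and $|a(L_j)|\le3s$.

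Let $K$ be a component of $G^\triangle-B_{j+1}$. The layer $L_j$ separates $B_{j-2}$ from $K$. By (1) and Lemma 2.2, there is $X_K$ with $|X_K|\le6s$ such that $Q_{X_K}$ separates them as well. Since $B_{j-2}$ is not avoidable, $\beta(X_K)$ meets $B_{j-2}$. Hence it is disjoint from $K$.

Every $v\in B_{j+1}$ lies in a connected set $P_v$ that is the union of $B_i$ and at most $s+3$ sets of the family. For $v$ in a component $K$ as above, put $P_v=K\cup P_u$, where $u\in B_{j+1}$ is adjacent to $K$.

Take the three sets given by Lemma 2.1. Let $X$ consist of $X_0$, the indices of the family members used in these three sets, and $X_K$ for the at most three components $K$ used. Then
$$|X|\le6s+3(s+3)+18s\le36s.$$
The heavy connected set $\beta(X)$ is disjoint from all three sets, which contradicts Lemma 2.1. ∎

#### 3.1.2 Subproblems

The recursion has $H=\lceil\log_2(tn)\rceil$ levels. Level $h$ uses a length function $\ell_h$, and all levels use a deadline $\Lambda$. There are two modes.

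- **Exact mode** ($t=1$, edges may be directed). Put $M=(H+1)n$, $\ell_h=M\ell+h+1$ and $\Lambda=M(\lambda+1)$.
- **Relaxed mode** (any $t$, edges undirected). Put $M=\lceil n/\varepsilon\rceil$, $\hat\ell=M\ell+1$ and $g=\lceil H/\varepsilon\rceil$. Let $\ell_h=(g+h)\hat\ell$ and $\Lambda=(g+H)(M\lambda+n)$.

The following properties hold.

- **(L1)** Every edge satisfies $0<\ell_0(e)<\dots<\ell_H(e)$.
- **(L2)** A path $P$ with $\ell(P)\le\lambda$ has $\ell_H(P)<\Lambda$.
- **(L3)** A path $P$ with $\ell_0(P)<\Lambda$ has $\ell(P)\le\lambda$ in exact mode, and $\ell(P)\le(1+3\varepsilon)\lambda$ in relaxed mode.

Property (L2) uses that a path has fewer than $n$ edges. For (L3) in relaxed mode, we get $\ell(P)<(1+\varepsilon)(\lambda+\varepsilon)$. This suffices for $\lambda\ge1$, and it forces $\ell(P)=0$ for $\lambda=0$.

We think of length as travel time. A *port* is a triple $(x,i,\tau)$ with $x\in V$, $i\in[t]$ and an integer $0\le\tau<\Lambda$. It says that color $i$ is available at $x$ at time $\tau$. A *route* $R$ of color $i$ is such a port together with a walk starting at $x$, possibly without edges. Its arrival time at level $h$ is $\operatorname{arr}_h(R)=\tau+\ell_h(R)$.

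**Definition 3.2.** A *subproblem* $\Pi=(Z,\mathcal P,\mathcal D,T',\boldsymbol\alpha)$ consists of prepaid edges $Z$, a nonempty set $\mathcal P$ of ports, required ports $\mathcal D\subseteq\mathcal P$, terminals $T'$, and capacities $\boldsymbol\alpha\in\{0,\dots,\alpha\}^t$. An edge is *priced* if it is a trench or cable edge outside $Z$.

An *$h$-solution* consists of edge sets $F_1,\dots,F_t$ and a coloring of $T'$ in which color $i$ has demand at most $\alpha_i$. Using routes of color $i$ that start in $\mathcal P$ and stay in $F_i$, it must reach

- the vertex $x$ with $\operatorname{arr}_h<\tau$, for each $(x,i,\tau)\in\mathcal D$, and
- each terminal of color $i$ with $\operatorname{arr}_h<\Lambda$.

Its *cost* counts only priced edges. Its *size* is the number of pairs $(e,i)$ with $e\in F_i$ priced.

The inequalities are strict, so a required port cannot serve itself. A solution of cost $W$ has size at most $tW$. By (L1), every $h$-solution is a $0$-solution.

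#### 3.1.3 Supplying a separator

Fix $Z$, $\mathcal P$, a level $h\ge1$ and an integer $\delta\ge1$. All routes here start in $\mathcal P$. The *price* of a route is the number of times it traverses a priced edge. A route is *cheap* if its price is at most $\delta$.

An edge set $Y$ *supplies* a vertex $x$ if the following holds. For every cheap route $R$ to $x$ with at least one edge, $Y$ contains a route $R'$ to $x$ of the same color with
$$\operatorname{arr}_{h-1}(R')<\operatorname{arr}_h(R).$$

Put $J=\lceil\log_2(\Lambda+\ell_H(E))\rceil+2$. Let $\Gamma=2J(J+1)$ in exact mode and $\Gamma=(4gJ+1)(t+1)$ in relaxed mode.

**Lemma 3.3.** *One can compute a family $(Q_v)$ anchored at the vertices of the ports, and edge sets $(Y_v)$, such that $Y_v$ supplies every vertex of $Q_v$ and contains at most $\Gamma\delta$ priced edges. The time is polynomial in $N$, $\delta$, $|\mathcal P|$ and $1/\varepsilon$.*

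*Proof.* Optimal routes of bounded price are found by a shortest-path computation with a counter for the price. They can be taken to be paths.

Let $U$ be the set of vertices at which some cheap route ends. It suffices to treat $v\in U$. Indeed, for $v\notin U$, follow a path in $G^\triangle$ from $v$ to its first vertex $u\in U$. Let $Q_v$ be this path together with $Q_u$, and put $Y_v=Y_u$. Vertices outside $U$ are supplied vacuously.

**Exact mode.** Measure time with $\ell_{h-1}$. For an integer $b\ge1$, let $\theta_b(x)$ be the earliest arrival at $x$ by a route of price at most $b\delta$. When this is finite, put
$$\Delta_b(x)=\theta_b(x)-\theta_{b+1}(x)\ge0 .$$
By (L1), a set supplies $x$ if it contains a route reaching $x$ by time $\theta_1(x)$.

We build $Q_v$ and $Y_v$ in rounds. Each round starts with a pair $(x,b)$ for which $\theta_b(x)$ is finite. The first pair is $(v,1)$.

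Put $\Delta=\Delta_b(x)$. Let $R$ be a route attaining $\theta_b(x)$. Denote its vertices by $x_0,\dots,x_k=x$ and its arrival times at them by $\tau_0,\dots,\tau_k$. We claim that
$$\tau_j-\Delta\le\theta_1(x_j)\qquad\text{for all }j. \tag{2}$$
If $\theta_1(x_j)$ is finite, follow a route attaining it and then the rest of $R$. The price is at most $(b+1)\delta$. Hence
$$\theta_1(x_j)+\tau_k-\tau_j\ \ge\ \theta_{b+1}(x)=\tau_k-\Delta,$$
which proves (2).

Now let $j$ be the smallest index with
$$\theta_{b+2}(x_j)\le\tau_j-\Delta . \tag{3}$$
It exists because $k$ satisfies (3). Add $x_j,\dots,x_k$ to $Q_v$. Add to $Y_v$ the edges of a route attaining $\theta_{b+2}(x_j)$, and the edges of $R$ from $x_j$ onward. Together they reach each $x_{j'}$ with $j'\ge j$ by time $\tau_{j'}-\Delta$. By (2), these vertices are supplied. We have added at most $(2b+2)\delta$ priced edges.

If $j=0$, then $Q_v$ contains the vertex of a port, and we stop. This is always the case when $\Delta=0$.

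Otherwise let $y=x_{j-1}$. The prefix of $R$ shows that $\theta_b(y)\le\tau_{j-1}$. The minimality of $j$ gives $\theta_{b+2}(y)>\tau_{j-1}-\Delta$. Therefore
$$\Delta_b(y)+\Delta_{b+1}(y)<\Delta .$$
Choose $b'\in\{b,b+1\}$ with $\Delta_{b'}(y)<\Delta/2$, and start the next round with $(y,b')$. That round adds $y$, which is adjacent to $x_j$, so $Q_v$ stays connected.

The integer $\Delta$ is initially at most $\Lambda+\ell_H(E)$ and is more than halved in each round. So there are at most $J$ rounds, and $b\le J$ throughout. In total, $Y_v$ has at most $J(2J+2)\delta$ priced edges.

**Relaxed mode.** For $x\in U$, let $\kappa(x)$ be the smallest $\hat\ell$-length of a cheap route to $x$, over all colors and ignoring the starting time. We build $Q_v$ from subpaths called *segments*, starting with $x=v$.

If $\kappa(x)=0$, then $x$ carries a port. We add the segment $\{x\}$ and stop. Otherwise take a cheap path attaining $\kappa(x)$, and let $y$ be its last vertex with $\kappa(y)\le\kappa(x)/2$. Divide the vertices after $y$ into at most $4g$ consecutive segments, each of $\hat\ell$-length at most $\kappa(x)/(4g)$. Since $\ell_{h-1}\le2g\hat\ell$, each of these segments $\sigma$ satisfies
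$$\ell_{h-1}(\sigma)\le\kappa(x)/2<\kappa(z)\qquad\text{for all }z\in\sigma. \tag{4}$$
Continue with $x=y$. The resulting set $Q_v$ is connected and consists of at most $4gJ+1$ segments, each with at most $\delta$ priced edges.

For every segment $\sigma$, put its edges into $Y_v$. For each color that has a cheap route ending in $\sigma$, also add such a route with the smallest $\operatorname{arr}_{h-1}$. This gives at most $\Gamma\delta$ priced edges.

Let $R$ be a cheap route with at least one edge that ends at $z\in\sigma$. Then $\ell_{h-1}(\sigma)<\hat\ell(R)$. This follows from (4), or is trivial if $\sigma$ is the final one-vertex segment. Take the chosen route of the same color and continue along $\sigma$ to $z$, which is possible because $G$ is undirected. It arrives before time $\operatorname{arr}_{h-1}(R)+\hat\ell(R)=\operatorname{arr}_h(R)$. So $z$ is supplied. ∎

#### 3.1.4 Splitting a solution

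Put
$$q=\lceil2^{16}t^4\Gamma^2H^3\varepsilon^{-2}\rceil,\qquad m=36\lceil\sqrt{t+Hq}\,\rceil\le102\sqrt{Hq}.$$
A *split* of a subproblem $\Pi$ at level $h\ge1$ consists of the following choices.

1. An integer $\delta\in[tn]$ and a set $\mathcal P^+$ of at most $q$ ports. Apply Lemma 3.3 to $Z$, $\mathcal P\cup\mathcal P^+$, $h$ and $\delta$.
2. A set $X$ of at most $m$ vertices. Put $S=Q_X$ and $Y=\bigcup_{v\in X}Y_v$.
3. A division of the components of $G^\triangle-S$, listed in a fixed order, into three consecutive blocks, possibly empty. Let $V_j$ be the union of block $j$, and add $S$ to $V_1$.
4. Capacity vectors with $\boldsymbol\alpha^1+\boldsymbol\alpha^2+\boldsymbol\alpha^3\le\boldsymbol\alpha$.

The *children* of the split are
$$\Pi_j=(Z\cup Y,\ \mathcal P\cup\mathcal P^+,\ \mathcal D_j,\ T'\cap V_j,\ \boldsymbol\alpha^j)\qquad(j=1,2,3),$$
where $\mathcal D_j$ consists of the ports of $\mathcal D\cup\mathcal P^+$ located in $V_j$. The *overhead* of the split is $t$ times the number of edges of $Y$ that are priced in $\Pi$.

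**Lemma 3.4.** *The colorwise union of $0$-solutions of the children is a $0$-solution of $\Pi$. Its cost is at most the sum of their costs plus the overhead.*

*Proof.* The cost and capacity bounds are immediate. It remains to eliminate routes that start in $\mathcal P^+$. Each port $(x,i,\tau)\in\mathcal P^+$ is required by one child, so the union has a route reaching $x$ before time $\tau$. Prepending it to a route that starts at this port improves the arrival time and strictly decreases the starting time. After finitely many such steps the route starts in $\mathcal P$. ∎

**Lemma 3.5.** *Let $h\ge1$ and $|\mathcal P|\le t+(H-1)q$. Suppose that $\Pi$ has an $h$-solution of cost $W$ and size $\Phi$. Then one of the following holds.*

- *$\Pi$ has an $h$-solution of cost at most $W$ and size at most $q$.*
- *$\Pi$ has a split of overhead at most $\varepsilon W/H$ whose children have $(h-1)$-solutions, each of size at most $\Phi/2$, of total cost at most $W$.*

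*Proof.* Let $\rho_i(x)$ be the earliest level-$h$ arrival at $x$ by a route of color $i$ in $F_i$. Consider only vertices with $\rho_i(x)<\Lambda$. Call $x$ a *root* for color $i$ if $(x,i,\rho_i(x))\in\mathcal P$. For every other such vertex, keep the last edge of an earliest route as its parent edge. Discard all remaining edges of $F_i$.

Lengths are positive, so each $F_i$ is now a rooted forest with the same arrival times. Cost and size have not increased, and we reuse the names $W$ and $\Phi$. If $\Phi\le q$, we are done. Otherwise put $\delta=\lceil\Phi/q\rceil$, so that $\delta\le tn$ and $\delta\le2tW/q$.

*New ports.* Number each priced edge of each forest by its position among the priced edges on its path from the root. Some residue class modulo $\delta$ contains at most $\Phi/\delta\le q$ of these edges. For each edge of $F_i$ in this class, mark its lower endpoint $x$ in color $i$ and put $(x,i,\rho_i(x))$ into $\mathcal P^+$.

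For a non-root vertex $x$ of $F_i$, let $R_{i,x}$ be the forest path to $x$ from its nearest proper ancestor that is marked or a root. This is a route from a port in $\mathcal P\cup\mathcal P^+$. It has at least one edge, its price is at most $\delta$, and $\operatorname{arr}_h(R_{i,x})=\rho_i(x)$.

*The separator.* Let $\mu(x)$ be the number of colors in which $x$ has a priced parent edge. Then $\mu(V)=\Phi$. There are at most $t+Hq$ ports. By Lemma 3.1 we can choose $X$ so that every component of $G^\triangle-S$ has weight at most $\Phi/2$. The overhead is at most
$$t\,m\,\Gamma\delta\ \le\ 204\,t^2\,\Gamma\sqrt{H/q}\;W\ \le\ \varepsilon W/H .$$
Let the middle block be the first component at which the cumulative weight exceeds $\Phi/2$. If there is none, put all components into the first block. Then $\mu(V_j\setminus S)\le\Phi/2$ for each $j$.

*Solutions for the children.* Keep the colors of the terminals, and let $\boldsymbol\alpha^j$ record their demands in $V_j$. Let $F_i^j$ consist of $Y$ and the edges of $F_i$ whose lower endpoint lies in $V_j\setminus S$. Since $Y$ is prepaid, $(F_i^j)_i$ has size at most $\Phi/2$.

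An edge outside $Y$ occurs in at most one child. Otherwise its two endpoints would lie in different components of $G^\triangle-S$. So the three costs sum to at most $W$.

It remains to check the deadlines. A required port or terminal located at a root of its color is served without edges. All ports in $\mathcal P^+$ are located at non-roots. Hence it suffices to show, for every non-root $x\in V_j$ of $F_i$, that $F_i^j$ reaches $x$ before time $\rho_i(x)$ at level $h-1$.

Suppose first that no vertex of $R_{i,x}$ other than its first lies in $S$. Then $R_{i,x}$ is contained in $F_i^j$, and (L1) gives the claim.

Otherwise let $p$ be its last vertex in $S$. The prefix ending at $p$ is cheap and has at least one edge. Since $Y$ supplies $p$, it contains a route of color $i$ reaching $p$ before time $\rho_i(p)$ at level $h-1$. All vertices of $R_{i,x}$ after $p$ lie in the component of $x$, so the remaining edges belong to $F_i^j$. Following them, we reach $x$ before time $\rho_i(x)$. ∎

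### 3.2 Approximation schemes for Power Network Design

*Proof of Theorems 1.1 and 1.2.* The procedure $\mathrm{Solve}(\Pi,h)$ works as follows.

1. For every set of at most $q$ pairs $(e,i)$ with $e$ priced, let $F_i$ consist of all unpriced edges and the edges paired with $i$. If these sets form a $0$-solution for some coloring of $T'$, record it. The test uses shortest paths and dynamic programming over the at most $(\alpha+1)^t$ load vectors.
2. If $h\ge1$, then for every split of $\Pi$ at level $h$, call $\mathrm{Solve}(\Pi_j,h-1)$ for its three children. If all calls succeed, record the union of their outputs.
3. Return a cheapest recorded solution, or fail if there is none.

We call it at level $H$ with no prepaid edges, no required ports, the ports $(r,i,0)$ for $i\in[t]$, all terminals, and all capacities equal to $\alpha$. In each returned set $F_i$ we take an $\ell_0$-shortest-path tree from $r$ and prune it to the terminals of color $i$. We use exact mode for Theorem 1.1, and relaxed mode with $\varepsilon/3$ in place of $\varepsilon$ for Theorem 1.2.

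**Correctness.** By Lemma 3.4, every output is a $0$-solution. Property (L3) then gives the stated depth bounds. In LVND, terminals have degree one, so a pruned tree contains only the terminals of its own color. Thus the demand bounds hold.

For the cost, note that a call at level $h$ has at most $t+(H-h)q$ ports. We show by induction on $h$ that if its subproblem has an $h$-solution of cost $W$ and size at most $2^h$, then the call returns cost at most $(1+h\varepsilon/H)W$.

If there is an $h$-solution of cost at most $W$ and size at most $q$, step 1 suffices. This includes the case $h=0$. Otherwise step 2 tries the split of Lemma 3.5. By induction and Lemma 3.4, it records a solution of cost at most
$$\Bigl(1+\frac{(h-1)\varepsilon}{H}\Bigr)W+\frac{\varepsilon W}{H}=\Bigl(1+\frac{h\varepsilon}{H}\Bigr)W.$$

Take an optimal solution of the input and assign each terminal to one tree containing it. By (L2), this is an $H$-solution of the initial subproblem, and its size is at most $tn\le2^H$. So the output costs at most $(1+\varepsilon)\mathrm{OPT}$. For HVND, set $\lambda=\ell(E)$.

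**Running Time Analysis.** We have $m,t=O(q)$. Each call therefore makes $(N\Lambda)^{O(q)}$ choices, and the total time is $(N\Lambda)^{O(qH)}$.

In exact mode, $\Lambda=N^{O(1)}$, $H=O(\log N)$ and $\Gamma=O(\log^2N)$. Hence $qH=O(\varepsilon^{-2}\log^8N)$. In relaxed mode, $qH$ and $\log\Lambda$ are polynomial in $t$, $\log N$ and $1/\varepsilon$. ∎

**Remark 3.6 (binary input).** Consider LC-DST on $n$ vertices. Binary costs cause no difficulty. Guess the largest cost $c^*$ in an optimal solution, delete costlier edges, and, if $c^*>0$, round costs down to multiples of $\varepsilon c^*/n$. This loses at most $\varepsilon\,\mathrm{OPT}$. Binary lengths can likewise be rounded down to multiples of $\varepsilon\lambda/n$, after deleting edges longer than $\lambda$. So for arbitrary binary input we obtain cost $(1+\varepsilon)\mathrm{OPT}$ and depth $(1+\varepsilon)\lambda$ in quasi-polynomial time.

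**Corollary 3.7.** *For fixed $t$, planar LVND with all constraints exact has a quasi-polynomial $(1+\varepsilon)t$-approximation.*

*Proof.* The union of the optimal trees contains one tree of depth at most $\lambda$ that spans $T$. Its cost under $\operatorname{dig}+\ell$ is at most $\mathrm{OPT}$. Approximate such a tree with Theorem 1.1. Partition $T$ into $t$ sets of demand at most $\alpha$ by dynamic programming, and serve each set by a subtree. ∎

## 4 Hardness results

We reduce from Vertex Cover in cubic graphs, which is NP-hard to approximate within some constant factor greater than $1$ [2].

*Proof of Theorem 1.3.* Let $K$ be a cubic graph with $p$ vertices and $3p/2$ edges. We first treat $t=2$.

**Reduction overview.** As in [10], demands assign the terminals to the two trees, and the depth bound forces one tree along rows of a grid and the other along columns. Here the rows choose a vertex set, and the columns save digging costs when it covers their edges. The parameters keep the total cost within a constant factor of these savings.

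**The graph and its lengths.** Put $D=33p^2$, $B=4pD$ and $\lambda=B+11p$. Take a grid with $2p$ rows, $3p$ columns and unit lengths. Each vertex $v$ of $K$ owns two consecutive rows, called $(v,\mathrm{in})$ and $(v,\mathrm{out})$. Each edge $e=uv$ owns two consecutive columns, called $(e,u)$ and $(e,v)$.

Add the following vertices, using *border edges* of length $4p$:

- a vertex $r_1$ joined to the left ends of all rows;
- a vertex $r_2$ joined to the bottom ends of all columns;
- for each $v$, a vertex joined to the right ends of its two rows;
- for each $e$, a vertex joined to the top ends of its two columns.

To each vertex of the third kind attach a *row terminal* by an edge of length $1$. To each vertex of the fourth kind attach a *column terminal* by an edge of length $p+1$. Join the root $r$ to $r_1$ and $r_2$ by edges of length $B$. Attach a terminal $z_i$ to $r_i$ by an edge of length $11p$, for $i=1,2$.

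**Digging costs.** For every incident pair $v,e$, split the crossing of row $(v,\mathrm{in})$ and column $(e,v)$ into two vertices. One receives the west and south edges, and the other the east and north edges. Join them by a *shared edge* of length $0$ and digging cost $D$. Both the row and the column must traverse this edge.

The edge from $r_1$ to each row $(v,\mathrm{out})$ has digging cost $2D$. All other digging costs are $0$. The graph is planar, and all numbers are polynomial in $p$.

**Demands.** Row terminals have demand $1$ and column terminals have demand $p+1$. Put
$$\alpha=2(3p/2+1)(p+1),\qquad d(z_1)=\alpha-p,\qquad d(z_2)=\alpha-(3p/2)(p+1).$$
Then $z_1$ and $z_2$ must lie in different trees, say $H_1$ and $H_2$. There is no room for a column terminal in $H_1$. So all column terminals lie in $H_2$ and fill it, and all row terminals lie in $H_1$.

**Claim 4.1.** *A vertex cover $C$ of $K$ yields a solution of cost at most $D(10p+|C|+1)$.*

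*Proof.* Let $H_1$ contain $rr_1$ and $r_1z_1$. It serves the row terminal of $v$ along row $(v,\mathrm{in})$ if $v\in C$, and along row $(v,\mathrm{out})$ otherwise. Let $H_2$ contain $rr_2$ and $r_2z_2$. It serves the column terminal of $e$ along a column $(e,v)$ with $v\in C$. Every terminal has depth exactly $\lambda$.

There are at most $3p$ terminals, so the cables cost at most $2B+3p\cdot11p=8pD+D$. The rows have digging cost $D(2p+|C|)$, and the columns add none. ∎

**Claim 4.2.** *From a solution of cost $W$ one can compute a vertex cover of size at most $W/D-10p$.*

*Proof.* The depth bound for $z_i$ forces $rr_i\in H_i$. If either tree contains both edges at $r$, then $W\ge3B=12pD$, and we return all $p$ vertices.

Otherwise the path in $H_1$ to a row terminal starts with $rr_1$. It has exactly two border edges, since three would have total length $12p>11p$. This leaves length at most $3p-1$ for crossing the grid from left to right. So the path follows one of the terminal's two rows. In the same way, the path in $H_2$ to a column terminal has length at most $2p-1$ inside the grid, and follows one of its two columns.

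Let $C_0$ be the set of vertices served along their in-rows. The chosen rows have digging cost $D(2p+|C_0|)$. Each of the $f$ edges not covered by $C_0$ uses a further shared edge, and these are distinct. Hence
$$W\ge2B+D(2p+|C_0|+f)=D(10p+|C_0|+f).$$
Adding one endpoint of each uncovered edge to $C_0$ gives the required cover. ∎

Let $\nu$ be the minimum size of a vertex cover. Since $K$ is cubic, $\nu\ge p/2$. By the two claims, a $(1+\varepsilon)$-approximation for LVND yields a cover of size at most
$$(1+\varepsilon)(10p+\nu+1)-10p\ \le\ (1+21\varepsilon)\nu+2.$$
The additive constant is negligible for large $p$, and small graphs can be solved directly. This proves the theorem for $t=2$.

For $t>2$, attach $t-2$ terminals of demand $\alpha$ to $r$ by edges of zero length and cost. Each occupies a tree of its own. ∎

## 5 Conclusion

On planar graphs with unary lengths, one depth-bounded Steiner tree can be approximated arbitrarily well in quasi-polynomial time with no depth slack. Two trees that share trenches cannot, unless NP has quasi-polynomial algorithms. An arbitrarily small slack restores the approximation scheme.

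We leave three questions open.

1. Can the running time be made polynomial? Our recursion guesses polylogarithmically many ports at each level.
2. Does Theorem 1.1 hold without slack for binary lengths? The number of rounds in Lemma 3.3 is logarithmic in the magnitude of the lengths.
3. What is the best quasi-polynomial ratio for two trees with exact depth? Theorem 1.3 and Corollary 3.7 place it between $1+\varepsilon_0$ and $2+\varepsilon$.

## References

1. A. Adamaszek, A. Wiese. Approximation schemes for maximum weight independent set of rectangles. FOCS 2013.
2. P. Alimonti, V. Kann. Some APX-completeness results for cubic graphs. *Theoretical Computer Science* 237, 2000.
3. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *Journal of the ACM* 45, 1998.
4. G. Borradaile, P. Klein, C. Mathieu. An $O(n\log n)$ approximation scheme for Steiner tree in planar graphs. *ACM Transactions on Algorithms* 5, 2009.
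5. M. Charikar, C. Chekuri, T. Cheung, Z. Dai, A. Goel, S. Guha, M. Li. Approximation algorithms for directed Steiner problems. *Journal of Algorithms* 33, 1999.
6. C. Chekuri, R. Jain. Length-constrained network design in planar digraphs. arXiv:2607.25811, 2026.
7. Z. Friggstad, R. Mousavi. An $O(\log k)$-approximation for directed Steiner tree in planar graphs. ICALP 2023.
8. R. Ghuge, V. Nagarajan. Quasi-polynomial algorithms for submodular tree orienteering and directed network design problems. *Mathematics of Operations Research* 47, 2022.
9. F. Grandoni, B. Laekhanukit, S. Li. $O(\log^2k/\log\log k)$-approximation algorithm for directed Steiner tree: a tight quasi-polynomial-time algorithm. STOC 2019.
10. T. Hamm, B. M. P. Jansen, F. Motiei. Parameterized complexity of power network design: coordinating cable placement is hard. arXiv:2606.25859, 2026.
11. D E. Hershkowitz, R. Z. Huang. Planar length-constrained minimum spanning trees. arXiv:2510.09002, 2025.
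12. D E. Hershkowitz, R. Z. Huang, R. Jain, M. Korimilli. A little length slack goes a long way in planar length-constrained network design. arXiv:2611.17201, 2026.
13. G. Kortsarz, D. Peleg. Approximating shallow-light trees. SODA 1997.
14. H. Le. Planar graphs embed into graphs with treewidth $O(\log n/\epsilon)$. arXiv:2611.31072, 2026.
15. R. Lipton, R. Tarjan. A separator theorem for planar graphs. *SIAM Journal on Applied Mathematics* 36, 1979.
16. M. Marathe, R. Ravi, R. Sundaram, S. S. Ravi, D. Rosenkrantz, H. Hunt III. Bicriteria network design problems. *Journal of Algorithms* 28, 1998.
17. D. Marx, M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. *ACM Transactions on Algorithms* 18, 2022.
18. M. Pilipczuk, E. J. van Leeuwen, A. Wiese. Quasi-polynomial time approximation schemes for packing and covering problems in planar graphs. *Algorithmica* 82, 2020.
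19. C. Thomassen. Embeddings of graphs with no short noncontractible cycles. *Journal of Combinatorial Theory, Series B* 48, 1990.
20. M. Thorup. Compact oracles for reachability and approximate distances in planar digraphs. *Journal of the ACM* 51, 2004.
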